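\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{sit}[thm]{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mult}{mult}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Flexible varieties and cyclic groups of automorphisms}
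\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flexible affine variety of dimension $\ge 2$ over an uncountable algebraically closed field of characteristic zero. The group $\SAut(X)$ is known to be infinitely transitive on $X_\reg$; equivalently, every $m$-tuple of distinct smooth points has a dense orbit in $X^m$. We prove that a cyclic subgroup suffices: for any countable set $S\subseteq X_\reg$ there is one automorphism, a product of two unipotent ones, under whose powers all finite tuples of distinct points of $S$ have dense orbits. We also give a version over countable fields and a version for jets.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero and use the Zariski topology. Let $X$ be an irreducible affine variety of dimension $n\ge 2$. An automorphism of $X$ is \emph{unipotent} if it belongs to a $\Ga$-subgroup of $\Aut(X)$. The unipotent automorphisms generate the \emph{special automorphism group} $\SAut(X)$, and $X$ is \emph{flexible} if the vector fields of the $\Ga$-actions span the tangent space at each smooth point. Automorphisms act diagonally on the powers $X^m$. By a \emph{$g$-orbit} we mean an orbit of the cyclic group $\langle g\rangle$.

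Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg \cite[Theorem 0.1]{AFKKZ} proved that flexibility, transitivity of $\SAut(X)$ on $X_\reg$, and infinite transitivity are equivalent. This was extended to quasi-affine varieties in \cite{APS,FKZ}. These proofs use more and more $\Ga$-subgroups as the number of points grows, and later work asks how small a group will do. By \cite{AKZ}, three $\Ga$-subgroups suffice for $\A^n$, and finitely many suffice for non-degenerate toric varieties smooth in codimension two. It is conjectured there that finitely many always suffice. For pairs of root subgroups on the plane see \cite{AA}.

The orbits of $\SAut(X)$ on $X^m$ are locally closed. So infinite transitivity says precisely that every tuple of distinct smooth points has a dense orbit. In this form the property makes sense for discrete groups too, and we show that a single automorphism achieves it.

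\begin{thm}\label{main}
Suppose that $\kk$ is uncountable and $X$ is irreducible and affine, with $\dim X\ge 2$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\SAut(X)$ is transitive on $X_\reg$.
\item For every countable subset $S\subseteq X_\reg$ there is $g\in\SAut(X)$ such that, for all $m\ge 1$ and all pairwise distinct $p_1,\ldots,p_m\in S$, the set
$$\{(g^j(p_1),\ldots,g^j(p_m)) : j\in\mathbb Z\}$$
is dense in $X^m$.
\item Condition (ii) holds with $g$ a product of two unipotent automorphisms.
\end{enumerate}
\end{thm}

For instance, if $\kk=\mathbb C$ and $X$ is defined over $\overline{\mathbb Q}$, then one automorphism serves all tuples of smooth algebraic points. One cannot take $S=X_\reg$, because the orbit of $(p,g(p))$ lies in the graph of $g$. The number two in (iii) is optimal, since the orbits of a unipotent automorphism lie on curves. Over an arbitrary $\kk$ the result takes the following form.

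\begin{thm}\label{anyfield}
If $X$ is flexible of dimension $\ge 2$, then there are locally nilpotent vector fields $\p_1,\ldots,\p_s$ on $X$ with the following property. Under the automorphism
$$g=\exp(t_1\p_1)\circ\cdots\circ\exp(t_s\p_s),$$
defined over the field of rational functions $K=\kk(t_1,\ldots,t_s)$, every $m$-tuple of distinct points of $X_\reg(\kk)$ has a dense orbit in $X_K^m$, for every $m$.
\end{thm}

This contains the infinite transitivity theorem of \cite{AFKKZ}, even for the group generated by the subgroups $\exp(\kk\p_i)$.

In both theorems the tuples are prescribed and arbitrarily long, whereas $g$ depends on finitely many parameters. We get around this by constructing automorphisms for which density can be tested on pairs.

\begin{thm}\label{structure}
Let $\kk$ be uncountable and $X$ flexible of dimension $n\ge 2$. There is a product $g$ of two unipotent automorphisms such that the following hold.
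\begin{enumerate}[(a)]
\item The set $X^\circ$ of points with dense $g$-orbit is the complement of countably many proper closed subsets of $X$.
\item For $p,q\in X^\circ$ write $p\sim q$ if the $g$-orbit of $(p,q)$ is not dense in $X^2$. This is an equivalence relation with countable classes.
\item For $p_1,\ldots,p_m\in X^\circ$ the closure of the $g$-orbit of $(p_1,\ldots,p_m)$ has dimension $n\nu$, where $\nu$ is the number of classes met by the $p_i$.
\end{enumerate}
\end{thm}

Here are two applications (see Corollary \ref{appl}). The automorphism $g$ in Theorem \ref{main} can be chosen so that, together with \emph{any} nontrivial connected algebraic subgroup of $\Aut(X)$, it generates a group sending each tuple of distinct points of $S$ to each other one of the same length. Furthermore, if $X_\reg$ carries a volume form, then the jets of the powers of $g$ at finitely many points of $S$ are dense among all volume preserving jets; cf.\ \cite[Theorem 0.2]{AFKKZ}.

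Several related results come from algebraic dynamics. Theorem \ref{structure} is analogous to the description by Medvedev and Scanlon \cite{MS} of invariant varieties for polynomials in one variable. Bell, Moosa and Satriano \cite{BMS} showed that if some power $X^m$ has a non-constant invariant rational function, then so does $X^2$. This controls the orbits of very general tuples, but not of prescribed ones. The groups of jets that we attach to $g$ are a form of Malgrange's Galois groupoid \cite{Ma}. The idea of excluding algebraic relations by means of a large Galois group is familiar for differential equations, see e.g.\ \cite{BCFN}, as is the use of specialization to bound such groups from below \cite{CD}.

The paper is organized as follows. Section \ref{jets} introduces \emph{jet dense} automorphisms. In Section \ref{pairs} we prove (a)--(c) of Theorem \ref{structure} for them. In Section \ref{model} we construct such an automorphism of $\A^n$. In Section \ref{flex} we transplant it to $X$ by degenerating $X$ to a tangent space, and deduce the three theorems. Section \ref{apps} contains the applications and an open problem.

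\section{Dense orbits and jets}\label{jets}

The field $\kk$ is assumed to be uncountable, except in the proof of Theorem \ref{anyfield}.

\subsection{Preliminaries}

A set $\cN$ of locally nilpotent vector fields on $X$, generating a group $G$, is \emph{saturated} if it is stable under conjugation by $G$ and contains with $\p$ all the \emph{replicas} $f\p$, $f\in\ker\p$. We fix such a set and assume that $G$ has an open orbit $O$. The main case is $G=\SAut(X)$ and $O=X_\reg$.

\begin{sit}\label{facts}
We use the following results of \cite{AFKKZ}.
\begin{enumerate}
\item If a group of automorphisms of a variety is generated by connected algebraic subgroups, then its orbits are locally closed. Moreover, there are $L_1,\ldots,L_s$ among these subgroups such that the orbit of every point $z$ equals $L_1\cdots L_s.z$ (Propositions 1.3 and 1.5).
\item $G$ is infinitely transitive on $O$, and the stabilizer of $p\in O$ induces on $T_pX$ a group containing $\SL(T_pX)$ (Theorems 2.2 and 4.2).
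\item If $\omega$ is a volume form on $X_\reg$, then $G$ preserves $\omega$. Any finite collection of $\omega$-preserving jets, with distinct sources and distinct targets in $O$, is realized by an element of $G$ (Lemma 4.10 and Theorem 4.14).
\end{enumerate}
\end{sit}

\begin{sit}\label{dense}
Given an automorphism $g$ of a possibly reducible variety $U$, we let $U^\circ$ be the set of points with dense $g$-orbit.
\begin{enumerate}
\item A dense invariant constructible subset of $U$ contains $U^\circ$, since it contains a nonempty open set.
\item The irreducible components of an orbit closure are permuted transitively by $\langle g\rangle$. If $U$ is irreducible, then $U^\circ$ does not change when $g$ is replaced by a nonzero power.
\item A sequence $(z_j)$ in an affine variety $U$ is dense if and only if, for any linearly independent regular functions $f_1,\ldots,f_q$, some determinant $\det(f_a(z_{j_b}))$ is nonzero. It suffices to test the initial segments of a countable basis. Hence $U\setminus U^\circ$ is a countable union of closed invariant subsets.
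\item If $U$ is irreducible and every $g$-invariant rational function on $U$ is constant, then $U^\circ\ne\varnothing$; see \cite{AC,BGR}.
\end{enumerate}
\end{sit}

\subsection{Orbit closures in principal bundles}

Let $P\to U$ be a Zariski locally trivial principal bundle over an irreducible variety, with a linear algebraic structure group $D$. Let $g$ be an automorphism of $P$ commuting with $D$, and so acting on $U$. Given $\varphi\in P$ lying over $U^\circ$, we let $\Omega$ be the closure of its $g$-orbit and put
$$H=\{a\in D:\Omega a=\Omega\}.$$
This closed subgroup of $D$ will be called the \emph{Galois group} at $\varphi$.

\begin{lem}\label{galois}
\begin{enumerate}[(a)]
\item For each $z\in U^\circ$ the fiber $\Omega_z$ is a single $H$-orbit, and $\Omega_z\subseteq\Omega^\circ$. In particular, the conjugacy class of $H$ does not depend on $\varphi$.
\item If $D'\subseteq D$ is a closed normal subgroup, then the Galois group of $P/D'$ at the image of $\varphi$ is the image of $H$.
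\item Let $Y$ be an irreducible $D$-variety and $y\in Y$. Every $g$-invariant constructible subset of $P\times^DY$ containing $[\varphi,y]$ has dimension at least $\dim H.y$. The $g$-orbit of $[\varphi,y]$ is dense if and only if $H.y$ is dense in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $z_0$ be the base point of $\varphi$. The orbit closure of $\varphi a$ is $\Omega a$. If $\varphi a\in\Omega$ then $\Omega a\subseteq\Omega$, and equality holds by noetherianity. This proves the assertion for $z_0$. For any $z\in U^\circ$ there is a point $\psi\in\Omega_z$ by \ref{dense}(1). For the same reason the orbit closure of $\psi$ meets $\Omega_{z_0}$, so it equals $\Omega$. Now the first argument applies to $\psi$.

(b) Let $\bar\Omega$ be the corresponding orbit closure in $P/D'$. The image of $\Omega$ is dense, invariant and constructible in $\bar\Omega$. By (a) and \ref{dense}(1) it contains $\bar\Omega_{z_0}$.

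(c) The image $I$ of $\Omega$ under $\psi\mapsto[\psi,y]$ is invariant and constructible, and has the same closure as the orbit of $[\varphi,y]$. By (a) its fibers over $U^\circ$ are copies of $H.y$. This gives the inequality and the `if' part. Conversely, if the orbit is dense, then $[\varphi,y]$ lies in the interior of $I$ by \ref{dense}(1). Hence $H.y$ contains a nonempty open subset of $Y$.
\end{proof}

\subsection{Jet dense automorphisms}

Let $V=\kk^n$. We denote by $D_r$ the group of invertible $r$-jets $(V,0)\to(V,0)$, and by $S_r$ the subgroup of volume preserving jets. For $r\ge 2$ let $W_r$ be the space of divergence free vector fields on $V$ whose coefficients are forms of degree $r$. Via $\xi\mapsto\mathrm{id}+\xi$ it is the kernel of $S_r\to S_{r-1}$, and it is normal in $D_r$. As an $\SL_n$-module $W_r$ is irreducible \cite[Lemma 4.13]{AFKKZ}. We have
$$D_2=\GL_n\ltimes(W_2\oplus V^*),\qquad S_2=\SL_n\ltimes W_2,$$
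where $\lambda\in V^*$ stands for the field $v\mapsto\lambda(v)v$. The modules $W_2$, $V^*$ and $\mathfrak{sl}_n$ are pairwise non-isomorphic. Let $N\subseteq D_2$ be generated by $V^*$ and the scalar matrices. Then $S_2$ is transitive on $D_2/N$, and $\dim D_2/N=n^2-1+\dim W_2>n^2$.

Let $F_r\to O$ be the principal $D_r$-bundle of $r$-frames, that is, of invertible $r$-jets from $(V,0)$ to $O$. We put $B=F_2/N$.

\begin{defi}
An automorphism of $O$ is \emph{jet dense} if it has a dense orbit on $B^m$ for every $m\ge 1$.
\end{defi}

This property passes to conjugates and to nonzero powers. It concerns only $2$-jets, but it controls jets of all orders.

\begin{lem}\label{large}
Let $g$ be jet dense, and let $H_r\subseteq D_r^m$ be the Galois group of $F_r^m\to O^m$ at any frame over $(O^m)^\circ$. Then $H_1\supseteq\SL_n^m$, and $H_r\supseteq W_r^m$ for all $r\ge 2$.
\end{lem}

\begin{proof}
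The assertion is invariant under conjugation, so we may choose the frames compatibly. Then $H_r\to H_{r-1}$ is surjective by Lemma \ref{galois}(b). By Lemma \ref{galois}(c), $H_2$ has a dense orbit on $(D_2/N)^m$. Hence $H_1$ maps onto $\PGL_n^m$, and its commutator subgroup is $\SL_n^m$.

The kernel of $H_2\to H_1$ is therefore an $\SL_n^m$-submodule of $(W_2\oplus V^*)^m$, and so is a sum of some of the $2m$ pairwise non-isomorphic summands. Suppose that the $i$th copy of $W_2$ is missing. Then the image of $H_2$ in the $i$th copy of $D_2/V^*=\GL_n\ltimes W_2$ is a quotient of the reductive group $H_1$. Thus it meets $W_2$ trivially and has dimension $\le n^2$. This is impossible, as it has a dense orbit on $D_2/N$.

Let $r\ge 3$. By induction there are elements of $H_r$ lifting $x_1^2\,\p/\p x_2$ in the $i$th copy of $W_2$ and $x_2^{r-1}\p/\p x_1$ in the $i$th copy of $W_{r-1}$. Up to sign, their commutator is the bracket of these two fields in the $i$th copy of $W_r$. This bracket is nonzero. By irreducibility $H_r$ contains the whole copy.
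\end{proof}

\section{Pairs versus tuples}\label{pairs}

In this section $g\in G$ is jet dense.

\begin{thm}\label{invariant}
Let $m\ge 2$, and let $Z\subseteq O^m$ be an irreducible closed subset invariant under a nonzero power of $g$.
\begin{enumerate}[(a)]
\item If $m=2$ and $Z$ dominates both factors, then $\dim Z\in\{n,2n\}$.
\item If $Z$ dominates every product of two factors, then $Z=O^m$.
\end{enumerate}
\end{thm}

We deduce this from the next lemma.

\begin{lem}\label{family}
Let $\theta$ be an automorphism of a variety $T$, and let $Z\subseteq O^2\times T$ be an irreducible closed $(g,g,\theta)$-invariant subset dominating $O^2$. At a general point $(x,x',t)\in Z$ the tangent space $L\subseteq T_xO\oplus T_{x'}O$ of the fiber $Z_t$ either projects to zero in $T_xO$ or contains $T_xO\oplus 0$.
\end{lem}

\begin{proof}
Let $Z'\subseteq Z$ be the set of points at which $Z$ is smooth over the closure of its image in $T$ and both alternatives fail. It is open and invariant. Suppose that it is nonempty. By \ref{dense}(1) it contains a point $\zeta$ lying over $(O^2)^\circ$. We choose compatible frames at the image of $\zeta$ in $O^2$, with Galois groups $H_r\subseteq D_r^2$. They identify the space $L$ at $\zeta$ with a subspace of $V\oplus V$.

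Let $Y_r$ be the variety of $r$-jets at the origin of smooth subvarieties of $V\oplus V$ of dimension $\dim L$. Assigning to $(x,x',t)$ the $r$-jet of $Z_t$ at $(x,x')$ gives an equivariant morphism $Z'\to F_r^2\times^{D_r^2}Y_r$. Let $y_r\in Y_r$ represent the image of $\zeta$. By Lemma \ref{galois}(c),
\begin{equation}\label{bound}
\dim H_r.y_r\le\dim Z\qquad\text{for all } r.
\end{equation}

Choose $(a,a')\in L$ with $a\ne 0$. Since $n\ge 2$, the vectors not proportional to $a$ span $V$. So one of them, say $v$, satisfies $(v,0)\notin L$. Take $\lambda\in V^*$ with $\lambda(a)=1$ and $\lambda(v)=0$. For $r\ge 2$ the field $\xi=(\lambda^rv,0)$ lies in $W_r^2$, so $\kk\xi\subseteq H_r$ by Lemma \ref{large}. The fiber of $Y_r\to Y_{r-1}$ through $y_r$ is an affine space under $\mathrm{Hom}(\Sym^rL,(V\oplus V)/L)$. On it $\xi$ acts as translation by $\xi|_L \bmod L$, which is nonzero because $\xi(a,a')=(v,0)$. Thus the surjection $H_r.y_r\to H_{r-1}.y_{r-1}$ has fibers of positive dimension. It follows that $\dim H_r.y_r\ge r-1$, contrary to \eqref{bound}.
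\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
Replacing $g$ by a power, we may assume that $Z$ is invariant.

(a) Apply Lemma \ref{family} to $\{(x,x',t)\in O^2\times O:(x,t)\in Z\}$. It shows that the general fiber of the second projection $Z\to O$ has dimension $0$ or $n$.

(b) Let $m\ge 3$. By induction $Z$ dominates every product of $m-1$ factors. Apply the lemma with $T=O^{m-2}$. The projection forgetting the second factor is a submersion at a general point of $Z$, so $L$ maps onto $T_xO$. Hence $L\supseteq T_xO\oplus 0$, and by symmetry $L\supseteq 0\oplus T_{x'}O$. Thus $\dim Z=\dim T+2n=mn$.
\end{proof}

\begin{cor}\label{abc}
Assertions (a)--(c) of Theorem \ref{structure} hold for every jet dense $g\in G$.
\end{cor}

\begin{proof}
We have $\varnothing\ne X^\circ\subseteq O$, and (a) follows from \ref{dense}(3).

Let $p_1,\ldots,p_m\in X^\circ$, and let $Z$ be a component of the orbit closure of this tuple in $O^m$. By \ref{dense}(2), $Z$ dominates each factor, which gives subfields $K_i\cong\kk(X)$ generating $\kk(Z)$. Likewise, $Z$ dominates the product of the $i$th and $j$th factors if and only if $p_i\not\sim p_j$. So by Theorem \ref{invariant}(a), $p_i\sim p_j$ if and only if $K_i$ and $K_j$ have the same algebraic closure in $\kk(Z)$. Hence $\sim$ is an equivalence relation. By Theorem \ref{invariant}(b), the fields belonging to a set of representatives are algebraically independent. This proves (c).

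Finally let $p\sim q$. By \ref{dense}(3) the orbit closure of $(p,q)$ lies in one of countably many fixed proper closed invariant subsets of $O^2$. So $(p,q)$ lies on an irreducible component $C$ of one of these, where $C$ dominates both factors. By Theorem \ref{invariant}(a), $\dim C=n$. The points over which the first projection $C\to O$ has an infinite fiber form a non-dense set, invariant under a power of $g$. This set does not contain $p$. Thus each $C$ accounts for finitely many $q$, and the class of $p$ is countable.
\end{proof}

\section{The case of affine space}\label{model}

We use coordinates $(x,y)=(x,y_1,\ldots,y_{n-1})$ on $\A^n$ and put
$$u(x,y)=(x,\,y_1+x,\,y_2+x^2,\ldots,\,y_{n-1}+x^{n-1}),\qquad e_f(x,y)=(x+f(y),\,y).$$

\begin{thm}\label{affine}
For a suitable $f\in\kk[y]$ the automorphism $h=u\circ e_f$ of $\A^n$ is jet dense.
\end{thm}

\subsection{Two degree estimates}

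\begin{sit}\label{chains}
Consider the lines parallel to the $x$-axis and their images under $u$. Following one curve of each kind, we can pass from $(0,y)$ to $(x,y+(s,s^2,\ldots,s^{n-1}))$ for any $s$ and $x$. The first $n-1$ power sums of $n-1$ variables take arbitrary values. Hence every point of $\A^n$ is joined to the origin by a chain of $2(n-1)$ such curves.
\end{sit}

In the next lemma $K$ is any algebraically closed extension of $\kk$. The propagation of multiplicities along chains is borrowed from the proof of boundedness of Fano manifolds \cite{KMM}.

\begin{lem}\label{degrees}
Let $F\in K[x,y]$ be nonzero.
\begin{enumerate}[(a)]
\item If $\deg_xF\le a$ and $\deg_x(F\circ u)\le a$, then $\deg F\le 2n^2a$.
\item If $\deg f=M$, then $\deg_yF+\deg_y(F\circ e_f)\ge M\deg_xF$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $u$ preserves the grading in which $x$ has weight $1$ and $y_i$ has weight $i$. So we may assume that $F$ is homogeneous, of weight $w$. Given $p=(x_0,y_0)$, write $F=\sum_{i\le a}(x-x_0)^iF_i(y)$. Every $F_i$ has multiplicity at least $\mult_pF-a$ at $y_0$. Hence $\mult_qF\ge\mult_pF-a$ for all $q$ on the line $y=y_0$. Applying this to $F\circ u$ gives the same inequality along the images of these lines under $u$. Joining the origin to a point where $F\ne 0$, we get $\mult_0F\le 2(n-1)a$ by \ref{chains}. Finally, $\deg F\le w\le(n-1)\mult_0F$.

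(b) Extend the valuation $-\deg_y$ to an algebraic closure of $K(y)$, and write $F=F_0(y)\prod_i(x-\rho_i)$. By the Gauss Lemma,
$$\deg_yF=\deg_yF_0+\sum_i\max(0,\deg_y\rho_i).$$
The same formula holds for $F\circ e_f$ with $\rho_i-f$ in place of $\rho_i$. For each $i$, at least one of $\rho_i$ and $\rho_i-f$ has degree $\ge M$.
\end{proof}

\subsection{Fields of bounded degree}

Let $\Sigma=S_2\times S_2$, and let $Y$ be a finite dimensional rational $\Sigma$-module. For a volume preserving automorphism $\gamma$ of $\A^n$ and $z\in(\A^n)^2$, the $2$-jets of $\gamma$ at the two points of $z$, translated to the origin, define an element $J_\gamma(z)\in\Sigma$. On the space $\mathcal P$ of polynomial maps $\xi:(\A^n)^2\to Y$ we put
$$(\gamma^*\xi)(z)=J_\gamma(z)^{-1}\xi(\gamma z).$$

\begin{prop}\label{bounded}
Given $Y$, there is $f\in\kk[y]$ such that $h=u\circ e_f$ has the following property. If $\xi\in\mathcal P$ and the degrees of $(h^j)^*\xi$, $j\in\mathbb Z$, are bounded, then $\xi$ is constant with value in $Y^\Sigma$.
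\end{prop}

\begin{proof}
Let $\deg f=M\ge 1$, and let $\xi\ne 0$ be as in the statement. Put $\xi_j=(h^j)^*\xi$ and $\eta_j=u^*\xi_j$, so that $\xi_{j+1}=e_f^*\eta_j$.

\emph{Step 1. For large $M$, all $\eta_j$ lie in a finite dimensional space $E\subseteq\mathcal P$ depending only on $Y$.}

The entries of the matrix of $J_{e_f}^{\pm1}$ on $Y$ are fixed polynomials in the derivatives of $f$ at the two points. In particular they do not involve $x$. Choose $c\ge 1$, depending only on $Y$, so that these entries have degree $\le cM$ and the entries of $J_u^{\pm 1}$ have degree $\le c$.

We take degrees with respect to the coordinates $(x,y)$ of the first point, and treat those of the second point as constants. Let $a=\max_j\deg_x\xi_j$. Since $\deg_x\xi_{j+1}=\deg_x\eta_j$, also $a=\max_j\deg_x\eta_j$. The map $\xi_j\circ u=J_u\eta_j$ has $x$-degree $\le a+c$. By Lemma \ref{degrees}(a),
$$\deg\xi_j\le 2n^2(a+c),\qquad\text{and so}\qquad\deg\eta_j\le c+2n^3(a+c).$$
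Thus $\deg\eta_j+\deg\xi_{j+1}\le C(a+c)$, where $C=2n^2(n+1)+1$. Now apply Lemma \ref{degrees}(b) to a component of some $\eta_j$ having $x$-degree $a$. As $\eta_j\circ e_f=J_{e_f}\xi_{j+1}$, we obtain
$$Ma\le cM+C(a+c).$$
For $M\ge 2C$ this gives $a\le 3c$, whence $\deg\eta_j\le 4Cc$. The same bound holds in the coordinates of the second point.

\emph{Step 2. Let $E_0\subseteq E$ be the subspace fixed by all $e_b^*$, $b\in\kk[y]$. For large $M$ there is $f$ of degree $M$ such that $e_f^*\eta\notin E$ for all $\eta\in E\setminus E_0$.}

Let $L_b=\frac{d}{dt}e_{tb}^*|_{t=0}$. The value $(L_b\eta)(z)$ is a linear function of the $2$-jets of $b$ at the $y$-parts of the two points of $z$. If $\eta\in E\setminus E_0$, this function is nonzero for general $z$. Choose $q=2\dim E$ such points $z$ whose $2q$ $y$-parts are distinct. For $M\ge 6q$, polynomials of degree $\le M$ have arbitrary $2$-jets at these $2q$ points. So $b\mapsto L_b\eta$ has rank at least $q$ on $\kk[y]_{\le M}$.

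Therefore the condition $L_b\eta\in E$ defines a subspace of codimension $\ge\dim E$ in $\kk[y]_{\le M}$. This subspace depends only on the class of $\eta$ in $\mathbb P(E/E_0)$, a variety of dimension $<\dim E$. Hence for a general $b$ of degree $M$ the map $L_b:E/E_0\to\mathcal P/E$ is injective. It is the value at $t=0$ of the polynomial family of linear maps $(e_{tb}^*-\mathrm{id})/t$. So we can take $f=tb$ with $t$ general.

\emph{Step 3.} With this $f$ all $\eta_j$ lie in $E_0$, provided that $E$ in Step 1 is taken to contain the $\xi_j$ as well; the bounds above allow this. In particular $\xi=\eta_{-1}$ and $u^*\xi=\eta_0$ are fixed by all $e_b$. So $\xi$ is fixed by the group $G_1$ generated by all $e_b$ and $ue_bu^{-1}$. The $G_1$-conjugates of the replicas of $\p/\p x$ and $u_*(\p/\p x)$ form a saturated set generating $G_1$, and $G_1$ is transitive on $\A^n$ by \ref{chains}. By \ref{facts}(3) we get $\xi(z')=\sigma\xi(z)$ for all $\sigma\in\Sigma$ and all $z,z'$ off the diagonal. The assertion follows.
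\end{proof}

\subsection{Proof of Theorem \ref{affine}}

We need one module that detects all proper subgroups of $\Sigma$.

\begin{lem}\label{module}
There is a finite dimensional $\Sigma$-module $Y$, containing the trivial module, such that every proper closed subgroup $H\subset\Sigma$ stabilizes a line not contained in $Y^\Sigma$.
\end{lem}

\begin{proof}
If $\Lie H$ is not an ideal, then its top exterior power is such a line in $\bigwedge\Lie\Sigma$. Suppose that it is an ideal. Then it is a sum of some of the four irreducible $\SL_n^2$-submodules of $\Lie\Sigma$. Since $[\mathfrak{sl}_n,W_2]=W_2$, it omits one copy of $\mathfrak{sl}_n$. So $H$ has finite image in one of the two quotients $\SL_n$ of $\Sigma$. By Jordan's Theorem this image has an abelian subgroup of index at most some $J=J(n)$. An eigenline of this subgroup has $d\le J$ translates under $H$, and their product is an $H$-stable line in $\Sym^dV$. Thus we can take for $Y$ the sum of $\bigwedge\Lie\Sigma$ and the modules $\Sym^dV$, $1\le d\le J$, for both quotients.
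\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Take $Y$ as in Lemma \ref{module} and $f$ as in Proposition \ref{bounded}. It suffices to treat $m\ge 2$. We write the points of $U=(\A^n)^m$ as $(z,w)$ with $z\in(\A^n)^2$. Suppose that a polynomial map $\xi:U\to Y$ satisfies
\begin{equation}\label{semi}
\xi(hz,hw)=\lambda J_h(z)\xi(z,w),\qquad\lambda\in\kk^*.
\end{equation}
Then $(h^j)^*\xi(\cdot,w)$ is a scalar multiple of $\xi(\cdot,h^{-j}w)$, so its degree is bounded. By Proposition \ref{bounded}, $\xi$ is independent of $z$ and takes values in $Y^\Sigma$.

In particular, an $h$-semi-invariant polynomial on $U$ is independent of the first two points, and so by symmetry is constant. The coprime numerator and denominator of an invariant rational function are semi-invariant. Hence $U^\circ\ne\varnothing$ by \ref{dense}(4).

Let $\Omega\subseteq U\times S_2^m$ and $H\subseteq S_2^m$ be the orbit closure and the Galois group at the standard frame over a point of $U^\circ$. We claim that the projection $\sigma\mapsto\bar\sigma$ to the first two factors maps $H$ onto $\Sigma$. If not, its image stabilizes a line $\ell\not\subseteq Y^\Sigma$. Consider the image of
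$$\Omega\to U\times\mathbb P(Y),\qquad(z,w,\sigma)\mapsto(z,w,\bar\sigma\ell).$$
It is invariant and constructible, and by Lemma \ref{galois}(a) it has exactly one point over each point of the dense set $U^\circ$. So over a dense open subset of $U$ it is the graph of a rational map. Represent this map by a polynomial map $\xi:U\to Y$ with coprime components. Invariance gives \eqref{semi} with a rational function $\lambda$. Since $\xi\circ h$ and $J_h\xi$ both have coprime components, $\lambda\in\kk^*$. Hence $\xi$ takes values in $Y^\Sigma$, and so $\ell\subseteq Y^\Sigma$, a contradiction.

By symmetry $H$ maps onto every product of two factors. We conclude by the usual Goursat--Ribet argument. For $i=2,\ldots,m$ there are $a_i\in H$ with trivial $i$th component and arbitrary first component. The iterated commutators $[a_2,[a_3,\ldots,a_m]]$ lie in the first factor, and they generate it because $S_2$ is perfect. Thus $H=S_2^m$. This group is transitive on $(D_2/N)^m$, so $h$ has a dense orbit on $B^m$ by Lemma \ref{galois}(c).
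\end{proof}

\section{Infinite transitivity of cyclic groups}\label{flex}

\subsection{Main theorem}

We return to $X=\Spec A$ and to the group $G$, which is generated by a saturated set $\cN$ and has an open orbit $O$.

\begin{thm}\label{general}
For every countable subset $S\subseteq O$ there is a jet dense $g\in G$, a product of two unipotent automorphisms, such that for all $m$ every $m$-tuple of distinct points of $S$ has a dense $g$-orbit in $X^m$.
\end{thm}

The essential case is $S=\varnothing$, which we state separately.

\begin{prop}\label{exists}
$G$ contains a jet dense element $g_0$ which is a product of two unipotent automorphisms.
\end{prop}

We first derive the theorems from this proposition.

\begin{proof}[Proof of Theorem \ref{general}]
By \ref{facts}(1) and (2), applied to the action on $X^2$, there is a family
$$\gamma_\theta=\exp(\theta_1\delta_1)\circ\cdots\circ\exp(\theta_l\delta_l),\qquad\delta_i\in\cN,\quad\theta\in\A^l,$$
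such that $\theta\mapsto(\gamma_\theta(p),\gamma_\theta(q))$ dominates $X^2$ whenever $p\ne q$ lie in $O$. By \ref{dense}(3), the pairs with non-dense $g_0$-orbit form a countable union of proper closed subsets. Since $S$ is countable and $\kk$ is not, there is $\theta$ such that all pairs of distinct points of $\gamma_\theta(S)$ have dense $g_0$-orbits. We may assume that $S$ has at least two points. Then $\gamma_\theta(S)$ consists of pairwise inequivalent points of $X^\circ$. By Corollary \ref{abc} we can take $g=\gamma_\theta^{-1}g_0\gamma_\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{structure}]
Theorem \ref{structure} follows from Proposition \ref{exists} and Corollary \ref{abc}. In Theorem \ref{main}, the implication (i)$\Rightarrow$(iii) is Theorem \ref{general}, and (iii)$\Rightarrow$(ii) is clear. Under (ii), the $\SAut(X)$-orbit of each smooth point is dense, hence open by \ref{facts}(1). Any two such orbits meet, which gives (i).
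\end{proof}

\begin{proof}[Proof of Theorem \ref{anyfield}]
Here $\kk$ is arbitrary. Choose an uncountable algebraically closed field $\kk'\supseteq\kk$. Let $G'\subseteq\Aut(X_{\kk'})$ be generated by the $\exp(t\p)$, where $t\in\kk'$ and $\p$ is a locally nilpotent field defined over $\kk$. Every replica of such a $\p$ over $\kk'$ is a linear combination of commuting replicas over $\kk$. So $G'$ is generated by a saturated set. By flexibility its open orbit is $(X_\reg)_{\kk'}$.

Apply the proof of Theorem \ref{general} to $G'$. There is a single sequence $\p_1,\ldots,\p_s$, defined over $\kk$, such that every $\gamma_\theta^{-1}g_0\gamma_\theta$ has the form $g_t=\exp(t_1\p_1)\circ\cdots\circ\exp(t_s\p_s)$ with $t\in(\kk')^s$. So any tuple $z$ of distinct points of $X_\reg(\kk)$ has a dense $g_t$-orbit for some $t$. Given linearly independent $f_1,\ldots,f_q\in\kk[X^m]$, one of the polynomials $\det(f_a(g_t^{j_b}z))\in\kk[t_1,\ldots,t_s]$ is therefore nonzero. This means that the orbit of $z$ is dense in $X_K^m$.
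\end{proof}

\subsection{Degeneration to a tangent space}

We need the following standard semicontinuity.

\begin{lem}\label{semicont}
Let $Q\to T$ be a smooth morphism with irreducible fibers onto a smooth irreducible curve, and let $\sigma_j$, $j\in\mathbb Z$, be sections. If the points $\sigma_j(t)$ are dense in $Q_t$ for one $t=t_0$, then this holds for all but countably many $t$.
\end{lem}

\begin{proof}
Every component of the closure of $\bigcup_j\sigma_j(T)$ contains a section, and one of them contains $Q_{t_0}$. By dimension this component is $Q$. Choose an open subset $Q'\subseteq Q$ with an \'etale $T$-morphism to $\A^d\times T$. The sections meeting $Q'$ give a dense set of $\kk(T)$-points of $\A^d$. As in \ref{dense}(3), this is witnessed by countably many nonzero determinants in $\kk(T)$. It remains to discard the countably many $t$ at which one of these sections leaves $Q'$ or one of these determinants vanishes.
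\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
Fix $p\in O$, with maximal ideal $\fm$, and identify $T_pX$ with $\A^n$. The ring
$$\mathcal A=A[\e,\,\e^{-1}\fm]\subseteq A[\e^{\pm1}]$$
defines the deformation to the normal cone of $p$. This is a flat family over $\A^1$, with fiber $X$ for $\e\ne0$ and fiber $T_pX$ for $\e=0$. For $a\in\fm$ the function $a/\e$ restricts to $d_pa$ on the special fiber. The preimage $\mathcal O$ of $O$ in $\Spec\mathcal A$ is smooth over $\A^1$.

We claim that every shear of $T_pX$ extends to this family. Let $v\in T_pX$ be nonzero. There are $\p\in\cN$ with $\p(p)=v$ and $b_1,\ldots,b_{n-1}\in\fm\cap\ker\p$ whose differentials at $p$ are independent. Indeed, at a general point any nonzero field in $\cN$ does not vanish and has $n-1$ invariants with independent differentials, and by \ref{facts}(2) we can conjugate it into the required position. A shear in the direction $v$ is the exponential of a field $R(d_pb_1,\ldots,d_pb_{n-1})\,v$, where $R$ is a polynomial. Consider the locally nilpotent derivation
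$$\Delta=\e\,R(b_1/\e,\ldots,b_{n-1}/\e)\,\p$$
of $A[\e^{\pm1}]$. For $a\in\fm$ we have $\Delta(a/\e)=R(b/\e)\,\p a\in\mathcal A$, and $\p a$ restricts to the constant $d_pa(v)$ on the special fiber. So $\Delta$ preserves $\mathcal A$ and induces the given field on $T_pX$. For $\e\ne 0$ it is a replica of $\p$. This proves the claim.

The factor $e_f$ of $h$ in Theorem \ref{affine} is a shear. The factor $u$ is conjugate to the shear $y_1\mapsto y_1+x$ by the product of the shears $y_i\mapsto y_i+x^{i-1}y_1$, $i\ge 2$. Extending all these shears, we obtain an automorphism $\tilde g$ of $\mathcal O$ over $\A^1$ which equals $h$ on the special fiber. On every other fiber it is a product $\tilde g_\e$ of two unipotent elements of $G$.

Fix $m$. The bundles $B^m$ of the fibers of $\mathcal O$ form a smooth family over $\A^1$ with irreducible fibers, on which $\tilde g$ acts. By Theorem \ref{affine} the special fiber contains a point with dense orbit. Choose a smooth irreducible locally closed curve $T$ through this point, \'etale over $\A^1$. After base change to $T$ we get a section $\sigma$, and Lemma \ref{semicont} applies to $\sigma_j=\tilde g^j\circ\sigma$. Thus $\tilde g_\e$ has a dense orbit on $B^m$ for all but countably many $\e$. As $\kk$ is uncountable, some $\e\ne 0$ works for all $m$.
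\end{proof}

\section{Some applications}\label{apps}

\begin{cor}\label{appl}
Let $S$ and $g$ be as in Theorem \ref{general}, and let $z$ be an $m$-tuple of distinct points of $S$.
\begin{enumerate}[(a)]
\item A proper closed subset of $X^m$ contains $g^j(z)$ for only finitely many $j$.
\item Let $L\subseteq\Aut(X)$ be any nontrivial connected algebraic subgroup. Then the orbit of $z$ under $\langle g,L\rangle$ contains all $m$-tuples of distinct points of $S$.
\item Let $\omega$ be a volume form on $X_\reg$ and $r\ge 1$. Then the $r$-jets of the powers of $g$ at the points of $z$ are dense in the variety of all $m$-tuples of $\omega$-preserving $r$-jets with these sources.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Bell's Theorem \cite{Be}, for an automorphism of an affine variety in characteristic zero, the set of $j$ such that $g^j(z)$ lies in a given closed subset is a union of a finite set and finitely many arithmetic progressions. By \ref{dense}(2) no progression can occur.

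(b) Let $\delta$ be a nonzero vector field in $\Lie L$, viewed on $X^m$ diagonally. Choose a frame $\varphi\in F_1^m$ at $z$, with orbit closure $\Omega$, and consider the morphism $\Omega\to V^m$, $\psi\mapsto\psi^{-1}(\delta)$. At some point of the orbit of $z$ all $m$ components of $\delta$ are nonzero. So by Lemma \ref{large} the image contains $(V\setminus\{0\})^m$. Hence the images of the frames $g^j\varphi$ span $V^m$. In other words, the conjugates of $\delta$ by the powers of $g$ span $T_zX^m$. By \ref{facts}(1), the orbit of $z$ under the group generated by the $g^{-j}Lg^j$ is open. This applies to every tuple $z$ in question, and there is only one open orbit.

(c) By \ref{facts}(3), $g$ acts on the principal $S_r^m$-bundle of volume preserving frames. By Lemmas \ref{galois}(b) and \ref{large} and induction on $r$, its Galois group is $S_r^m$. Now Lemma \ref{galois}(a) shows that the orbit of such a frame at $z$ is dense.
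\end{proof}

Theorem \ref{structure} does not identify the set $X^\circ$ or the relation $\sim$ explicitly. Clearly $X^\circ$ contains no periodic point, and points of one orbit are equivalent. We have not been able to show that these are the only restrictions.

\begin{prob}
Let $X$ be flexible of dimension $\ge 2$. Is there $g\in\SAut(X)$ of infinite order such that any smooth points $p_1,\ldots,p_m$ with infinite and pairwise distinct $g$-orbits have a dense joint orbit in $X^m$?
\end{prob}

\end{document}
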